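\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\f}{\mathfrak f}
\newcommand{\X}{\mathfrak X}
\newcommand{\red}{\mathrm{red}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\monn}{\mathrm{mon}}
\newcommand{\cat}{\mathsf c}
\newcommand{\dd}{\mathsf d}
\newcommand{\vv}{\mathsf v}
\newcommand{\LL}{\mathsf L}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\UU}{\mathcal U}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}

\begin{document}

\title[Seminormal weakly Krull monoids]{A short proof of the arithmetic structure theorem for seminormal weakly Krull monoids}
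\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Geroldinger, Kainrath, and Reinhart on unions of sets of lengths, catenary degrees, and transfer homomorphisms of seminormal weakly Krull monoids. It takes place inside the monoid of $v$-invertible $v$-ideals and needs no $T$-block monoids. In the case of infinite unions a single identity replaces the earlier case analysis and gives more: for every $k \ge 2$, the $k$th union consists of all integers $\ell \ge 2$. The characterization of half-factoriality follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $R$ be an order in an algebraic number field or, more generally, a noetherian domain. A nonzero nonunit $a \in R$ is a product of atoms, often in several ways, and the numbers of factors which occur form the set of lengths $\LL(a)$. The union $\UU_k(R)$ of the sets of lengths containing $k$ records for which $\ell$ a product of $k$ atoms can equal a product of $\ell$ atoms. Catenary degrees measure how many atoms have to be exchanged at a time in order to pass from one factorization to another.

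\smallskip
The classical setting for these invariants is a Krull monoid with finite class group $G$ and a prime divisor in each class. There, questions on lengths can be moved to the monoid $\mathcal B(G)$ of zero-sum sequences (see \cite{Ge-HK06}). Freeze and Geroldinger \cite{Fr-Ge08} proved that the unions are intervals, and a simpler proof is given in \cite{Ge09}.

\smallskip
Geroldinger, Kainrath, and Reinhart \cite{GKR} obtained results of this precision for seminormal weakly Krull monoids $H$, a class which contains the seminormal orders in number fields. Their main arithmetical result \cite[Theorem 5.8]{GKR} determines the catenary degrees of the monoid $\mathcal I_v^*(H)$ of $v$-invertible $v$-ideals. For finite class groups with primes in all classes, it describes the unions $\UU_k(H)$ and gives a condition for the existence of a transfer homomorphism $H \to \mathcal B(G)$. Subsequent work deals with the set of distances \cite{Ge-Zh16}, with catenary degrees of ideal monoids without seminormality \cite{Ge-Re19, GYZ}, and with half-factorial and transfer Krull orders \cite{Ra23, Ra24}. We know of no other proof of the full theorem than the original one.

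\smallskip
The goal of this note is a simpler proof (Theorem \ref{main}). We regard $H_{\red}$ as the set of elements of class zero in $D = \mathcal I_v^*(H)$ and argue in $D$ throughout. The three assertions on $H$ are then obtained as follows.
\begin{itemize}
\item \emph{Finite unions.} In \cite{GKR} one passes to a $T$-block monoid, descends from there to $\mathcal B(G)$ by a case distinction, and then runs a second descent in $\mathcal B(G)$. We use one descent with one step: a divisor of weight two is replaced by a prime of the same class.

\item \emph{The transfer homomorphism.} In \cite{GKR} it is composed along a tower of monoids between $H$ and its complete integral closure $\wh H$, followed by the block homomorphism of $\wh H$. We send each atom of $D$ to its class and verify the properties directly.

\item \emph{Infinite unions.} In \cite{GKR} a case analysis, with separate computations for $|G|=2$, shows that $\UU_k(H) \supset \N_{\ge 4}$ for $k \ge 4$ and gives partial information for $k \in \{2,3\}$. The identity \eqref{identity} shows that $\UU_k(H) = \N_{\ge 2}$ for all $k \ge 2$. This sharpening appears to be new.
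\end{itemize}

Several ingredients are borrowed. Merging two primes into one is the method of \cite{Ge09}, and it is used in \cite{GKR} too. The weight and the corresponding replacements were used by Geroldinger and Zhong \cite[Section 3]{Ge-Zh16} for the set of distances. The normal form and the changes of length in Section \ref{3} are a streamlined version of \cite[Lemma 3.6 and Theorem 3.8]{GKR}. Our treatment of the fibres combines the usual exchange of primes for block homomorphisms with the shifting of units in \cite[Proposition 4.6]{GKR}, and completing a local atom by a prime is also done in \cite{GKR}. The ideal-theoretic facts of Section \ref{4} are known (\cite{HK98}, \cite[Section 5]{GKR}). We derive all of them from one approximation lemma, so that no result of \cite{GKR} enters the proof.

\smallskip
Section \ref{2} fixes the terminology. Section \ref{3} treats the localizations and their coproducts, and Section \ref{4} identifies $\mathcal I_v^*(H)$ with such a coproduct. The main theorem is stated and proved in Section \ref{5}. In Section \ref{6} we deduce the characterization of half-factoriality.

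\section{Arithmetical preliminaries} \label{2}

Our notation is that of \cite{Ge-HK06, GKR}. In particular, $\N$ is the set of positive integers, and $[a,b]$ is an interval of integers. Monoids are commutative and cancellative. We write $H^\times$, $H_{\red} = H/H^\times$, and $\mathsf q(H)$ for the unit group, the reduced monoid, and the quotient group of a monoid $H$, and $\mathcal F(P)$ for the free abelian monoid on a set $P$.

\medskip
\noindent{\bf Lengths of factorizations.} Let $H$ be atomic and not a group. A \emph{factorization} of $a \in H$ is a formal unordered product $z$ of atoms of $H_{\red}$ with value $aH^\times$, and $|z|$ is its number of factors. The factorizations of $a$ form the set $\ZZ(a)$, those of length $k$ form $\ZZ_k(a)$, and their lengths form $\LL(a)$. We put $\mathcal L(H) = \{\LL(a) \mid a \in H\}$. The set $\Delta(H)$ consists of the positive differences of consecutive elements of the sets $\LL(a)$, and $\UU_k(H)$ is the union of all $\LL(a)$ containing $k$. For $k \ge 2$ we have $\UU_k(H) \subset \N_{\ge 2}$. Reading a relation backwards, or multiplying it by an atom, shows that
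\begin{equation} \label{shift}
\ell \in \UU_k(H) \quad \text{implies} \quad k \in \UU_\ell(H) \ \text{ and } \ \ell+1 \in \UU_{k+1}(H) \,.
\end{equation}

\medskip
\noindent{\bf Chains of factorizations.} For $z, z' \in \ZZ(a)$, cancel all common atoms. The larger of the two remaining lengths is the \emph{distance} $\dd(z,z')$. If $z \ne z'$, then at least two atoms remain on either side, whence
\begin{equation} \label{dist}
\dd(z,z') \ge 2 + \bigl| |z| - |z'| \bigr| \,.
\end{equation}
An \emph{$N$-chain} is a finite sequence in $\ZZ(a)$ whose consecutive terms have distance at most $N$. It is \emph{monotone} if its sequence of lengths is weakly monotone. The \emph{catenary degree} $\cat(H)$ is the least $N \in \N_0 \cup \{\infty\}$ for which any two factorizations of any element are joined by an $N$-chain. Admitting only monotone chains defines $\cat_{\monn}(H) \ge \cat(H)$. Finally, $\cat_{\adj}(H)$ is the least $N$ such that, whenever $k < \ell$ are consecutive in some $\LL(a)$, there are $z \in \ZZ_k(a)$ and $z' \in \ZZ_\ell(a)$ with $\dd(z,z') \le N$.

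\medskip
\noindent{\bf Transfer homomorphisms.} Let $B$ be a reduced monoid. A surjective homomorphism $\theta \colon H \to B$ with $\theta^{-1}(1) = H^\times$ is a \emph{transfer homomorphism} if every decomposition $\theta(a) = b_1b_2$ comes from a decomposition $a = a_1a_2$ with $\theta(a_i) = b_i$. In this case $u \in H$ is an atom if and only if $\theta(u)$ is one, and applying $\theta$ to each factor gives a map $\overline\theta \colon \ZZ(a) \to \ZZ(\theta(a))$. We denote by $\cat(H,\theta)$ the least $N$ such that, for every $a$, any two elements of a fibre of this map are joined by an $N$-chain within that fibre. Our target will be the monoid $\mathcal B(G) \subset \mathcal F(G)$ of those sequences over an abelian group $G$ whose terms have sum zero. The following lemma is standard (see \cite[Section 3.2]{Ge-HK06} and \cite[Lemma 3.2]{GGSS}).

\begin{lemma} \label{transfer}
If $\theta \colon H \to B$ is a transfer homomorphism, then $\mathcal L(H) = \mathcal L(B)$ and
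\[
\cat(B) \le \cat(H) \le \max\{\cat(B), \cat(H,\theta)\} \,, \qquad \cat_{\monn}(B) \le \cat_{\monn}(H) \le \max\{\cat_{\monn}(B), \cat(H,\theta)\} \,.
\]
\end{lemma}

\begin{proof}
The map $\overline\theta$ is onto, keeps lengths, and does not increase distances. This gives all but the upper bounds for $H$. Let $z \in \ZZ(a)$ and $y \in \ZZ(\theta(a))$. Keep atoms of $z$ lying over the common part of $\overline\theta(z)$ and $y$, and lift the rest of $y$. The result is a lift of $y$ at distance at most $\dd(\overline\theta(z),y)$ from $z$. Hence a chain from $\overline\theta(z)$ to $\overline\theta(z')$ lifts to a chain from $z$ into the fibre of $z'$, where it can be completed at constant length.
\end{proof}

\section{The local case: finitely primary monoids and their coproducts} \label{3}

A monoid $S$ is \emph{seminormal} if it contains every $x \in \mathsf q(S)$ with $x^2, x^3 \in S$ or, equivalently, every $x$ with $x^n \in S$ for all large $n$. Its \emph{complete integral closure} $\wh S$ consists of the $x \in \mathsf q(S)$ for which some $c \in S$ satisfies $cx^n \in S$ for all $n \in \N$.

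Let $F$ be a factorial monoid whose primes, up to associates, are $q_1, \ldots, q_s$ with $s \ge 1$. Let $\vv_1, \ldots, \vv_s \colon \mathsf q(F) \to \Z$ be the corresponding valuations, and put $e = q_1 \cdots q_s$. A submonoid $S \subset F$ is \emph{finitely primary of rank $s$} if $S \setminus S^\times \subset eF$ and $e^\alpha F \subset S$ for some $\alpha \in \N$. Then $\mathsf q(S) = \mathsf q(F)$ and $\wh S = F$. All large powers of an element of $eF$ lie in $S$, so that a seminormal finitely primary monoid satisfies
\begin{equation} \label{local}
S \setminus S^\times = eF \,.
\end{equation}
The same holds for $S_{\red} \subset F/S^\times$. For $a \in F$ we put $m(a) = \min\{\vv_1(a), \ldots, \vv_s(a)\}$.

\begin{lemma} \label{normal}
Let $S$ be reduced, seminormal, and finitely primary of rank $s$, and let $a \in S$.
\begin{enumerate}
\item The element $a$ is an atom if and only if $m(a) = 1$. If $s = 1$, then every atom divides every product of two nonunits.

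\item If $s = 1$ or $m(a) \le 1$, then $\LL(a) = \{m(a)\}$. Otherwise $\LL(a) = [2,m(a)]$.

\item One can choose $z_k(a) \in \ZZ_k(a)$, for $k \in \LL(a)$, with the following properties. Each $z \in \ZZ_k(a)$ is joined to $z_k(a)$ by a $2$-chain in $\ZZ_k(a)$, and if $k, k+1 \in \LL(a)$, then $z_{k+1}(a)$ arises from $z_k(a)$ by replacing two atoms by three.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{local}, the products of $k \ge 1$ nonunits are precisely the elements of $e^kF$. This gives 1., and it shows that $S$ is atomic with $\max \LL(a) \le m(a)$. It also gives 2. when $s=1$ or $m(a) \le 1$. Since 3. is trivial for $m(a) \le 1$, let $m(a) \ge 2$.

For $b \in F$ write
\begin{equation} \label{split}
b = b'b'' \quad \text{with} \quad b' = q_1^{\vv_1(b)} \,.
\end{equation}
Both parts depend multiplicatively on $b$. The element $eb''$ is an atom, and so is $eb'$ if $s \ge 2$ or $b \in F^\times$. Let $k \in [2,m(a)]$, with $k = m(a)$ in case $s = 1$. Then
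\[
z_k(a) = e^{k-2} \cdot (eb') \cdot (eb'') \,, \quad \text{where } b = ae^{-k} \,,
\]
is a factorization of length $k$. This completes 2., and $z_k(a)$ and $z_{k+1}(a)$ have $e^{k-2}$ in common.

Now let $z = (ec_1) \cdots (ec_k) \in \ZZ_k(a)$, and note that all $c_i$ lie in $F^\times$ if $s=1$. Replace the first two atoms by $(ed')(ed'')$, where $d = c_1c_2$. Each further atom $ec$ is absorbed by the two steps
\[
(ed')(ed'')(ec) \ \longrightarrow \ (ed')(ec')(ed''c'') \ \longrightarrow \ e \, (ed'c')(ed''c'') \,,
\]
which change two atoms each and turn $d$ into $dc$. We end at $z_k(a)$.
\end{proof}

\begin{theorem} \label{coproduct}
Let $D = \coprod_{i \in I} D_i$ be a coproduct of reduced seminormal finitely primary monoids, and let $r$ be the number of those $D_i$ whose rank exceeds one.
\begin{enumerate}
\item If $r = 0$, then $\cat(D) \le 2$.

\item If $r \ge 1$, then $\UU_k(D) = \N_{\ge 2}$ for all $k \ge 2$, $\Delta(D) = \{1\}$, and $\cat(D) = \cat_{\adj}(D) = 3$. Moreover, $\cat_{\monn}(D)$ equals $3$ for $r = 1$ and $5$ for $r \ge 2$.
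\end{enumerate}
\end{theorem}

\begin{proof}
A factorization of $a = (a_i) \in D$ is a family of factorizations of the $a_i$. We call the family $\boldsymbol k = (k_i)$ of their lengths its \emph{type}, so that its length is $|\boldsymbol k| = \sum k_i$. By Lemma \ref{normal}, the types fill the box $\prod \LL(a_i)$, in which at most $r$ coordinates vary, and every factorization of type $\boldsymbol k$ is joined to $z_{\boldsymbol k} = \prod z_{k_i}(a_i)$ by a $2$-chain of constant length. This proves 1. Changing one coordinate of $\boldsymbol k$ by one moves $z_{\boldsymbol k}$ by a distance of at most $3$. Hence $\LL(a)$ is an interval, $\cat(D) \le 3$, and $\cat_{\adj}(D) \le 3$.

To obtain monotone chains, let $\boldsymbol k \ne \boldsymbol l$ be types with $|\boldsymbol k| \le |\boldsymbol l|$. Raise by one a coordinate with $k_i < l_i$. If $|\boldsymbol k| = |\boldsymbol l|$, which requires $r \ge 2$, lower at the same time a coordinate with $k_j > l_j$ by one. The new type is closer to $\boldsymbol l$, its length lies in $[|\boldsymbol k|, |\boldsymbol l|]$, and $z_{\boldsymbol k}$ has moved by at most $3$ in the first case and by at most $2+3$ in the second. By iteration, $\cat_{\monn}(D) \le 3$ for $r = 1$, and $\cat_{\monn}(D) \le 5$ in general.

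For the lower bounds, let $D_i$ have rank at least two, and let $e_i$ be its element $e$. Then $\LL(e_i^n) = [2,n]$ for all $n \ge 2$, which determines $\UU_k(D)$ and $\Delta(D)$. By \eqref{dist}, factorizations of $e_i^3$ of lengths $2$ and $3$ have distance $3$ and no common atom. So all three catenary degrees are at least $3$. If $D_j$ is a second component of rank at least two, then the factorizations of $e_i^3e_j^3$ of length $5$ have the two types $(2,3)$ and $(3,2)$, and those of different types have no common atom. A monotone chain from one type to the other stays in length $5$, and therefore contains a step of distance $5$.
\end{proof}

\section{Ideals and class groups} \label{4}

Let $H$ be a monoid and $K = \mathsf q(H)$. For $X, Y \subset K$ put $(Y : X) = \{x \in K \mid xX \subset Y\}$, $X^{-1} = (H : X)$, and $X_v = (X^{-1})^{-1}$. A \emph{$v$-ideal} is a set $A \subset H$ with $A_v = A$, and it is \emph{$v$-invertible} if $(AA^{-1})_v = H$. The $v$-invertible $v$-ideals form a monoid $\mathcal I_v^*(H)$ with product $(AB)_v$. Its quotient group modulo the principal fractional ideals is the \emph{$v$-class group} $\mathcal C_v(H)$, written additively. The monoid $H$ is \emph{$v$-noetherian} if ascending chains of $v$-ideals terminate.

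Let $\X(H)$ be the set of minimal nonempty prime ideals of $H$, and let $H_\p = (H \setminus \p)^{-1}H$. The monoid $H$ is \emph{weakly Krull} if $H = \bigcap_{\p \in \X(H)} H_\p$ and each element of $H$ lies in only finitely many $\p \in \X(H)$.

\smallskip
In this section $H$ is a seminormal weakly Krull monoid with conductor $\f = (H : \wh H) \ne \emptyset$, the letters $\p, \q$ denote elements of $\X(H)$, and each $H_\p$ is finitely primary of rank $s_\p$. We write $F_\p = \wh{H_\p}$, $e_\p$, $q_{\p,i}$, $\vv_{\p,i}$ for the data of Section \ref{3}. If $x^2, x^3 \in H_\p$, then $(tx)^2, (tx)^3 \in H$ for some $t \in H \setminus \p$, and so $x \in H_\p$. Thus $H_\p$ is seminormal, and $\p H_\p = e_\p F_\p$ by \eqref{local}. We put
\[
D_\p = (H_\p)_{\red} \,, \qquad D = \coprod_{\p} D_\p \,, \qquad \text{whence} \qquad \mathsf q(D) = \coprod_\p K/H_\p^\times \,.
\]
For $a \in \mathsf q(D)$, let $a_\p \in K$ represent its $\p$-component. Every $x \in K$ gives an element $\partial x = (xH_\p^\times)_\p$ of $\mathsf q(D)$.

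\begin{lemma} \label{approx}
Given $a \in \mathsf q(D)$, $x \in K$, and $\p$, there is a $t \in H \setminus \p$ with $tx \in a_\q H_\q$ for all $\q \ne \p$.
\end{lemma}

\begin{proof}
Only finitely many $\q \ne \p$ satisfy $x \notin a_\q H_\q$. For each of them, a high power of an element of $\q \setminus \p$ multiplies $xa_\q^{-1}$ into $e_\q F_\q \subset H_\q$. Take the product of these powers.
\end{proof}

\begin{proposition} \label{ideals}
The map $a \mapsto I(a) = \bigcap_\p a_\p H_\p$ is an isomorphism $D \to \mathcal I_v^*(H)$, and $I(\partial x) = xH$ for all $x \in K$.
\end{proposition}

\begin{proof}
The last assertion is clear. Let $a \in \mathsf q(D)$. Lemma \ref{approx}, with $x = a_\p$, gives $I(a)H_\p = a_\p H_\p$, so $I$ is injective. If a set $X \subset K$ satisfies $XH_\p = a_\p H_\p$ for all $\p$, then $X^{-1} = \bigcap_\p (H_\p : X) = I(a^{-1})$. Applying this twice, we find $X_v = I(a)$. In particular, $I(a)_v = I(a)$ and $(I(a)I(b))_v = I(ab)$. Thus $I$ maps $D$ homomorphically into $\mathcal I_v^*(H)$.

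Let $A \in \mathcal I_v^*(H)$ and $X = AA^{-1} \subset H$. Then $X_v = H$ and hence $(XX)_v = H$. Since $\p\p$ lies in the proper $v$-ideal $I(e_\p) = e_\p H_\p \cap H$, we have $X \not\subset \p$. Choose $a_\p \in A$ and $y \in A^{-1}$ with $a_\p y \notin \p$. Then $A \subset y^{-1}H \subset a_\p H_\p$, and so $AH_\p = a_\p H_\p$. A fixed element of $A$ is a unit in almost all $H_\p$. Hence the $a_\p$ define an element $a \in D$, and $A = A_v = I(a)$.
\end{proof}

From now on we identify $\mathcal I_v^*(H)$ with $D$, and we write $[a] \in \mathcal C_v(H)$ for the class of $a \in \mathsf q(D)$. The monoid $H_{\red}$ of principal ideals then becomes
\begin{equation} \label{kernel}
H_{\red} = \{a \in D \mid [a] = 0\} \,.
\end{equation}
The hypotheses of the main theorem involve $\wh H$, and the next proposition expresses them in terms of $D$.

\begin{proposition} \label{closure}~
\begin{enumerate}
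\item We have $\wh H = \bigcap_\p F_\p$. If $\p \not\supset \f$, then $D_\p$ is free with basis $\{e_\p\}$, and $I(e_\p) = \p$.

\item The rule $\mathfrak P \mapsto \mathfrak P \cap H$ defines a map $\pi \colon \X(\wh H) \to \X(H)$, and $|\pi^{-1}(\p)| = s_\p$.

\item The homomorphism $\overline\vartheta \colon \mathcal C_v(H) \to \mathcal C_v(\wh H)$, $[A] \mapsto [A_{v(\wh H)}]$, is onto. If all $s_\p$ equal $1$, then it is bijective if and only if, for each $\p$, the atoms of $D_\p$ lie in a single class.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Clearly $\wh H \subset F_\p$. For $x \in F_\p$, Lemma \ref{approx} provides a $t \in H \setminus \p$ with $tx \in H_\q$ for all $\q \ne \p$. Then $\p(tx)^n \subset H$ for all $n$, whence $tx \in \wh H$. So $F_\p = (H \setminus \p)^{-1}\wh H$, and therefore $\f F_\p \subset H_\p$. It follows that $\f \cdot \bigcap_\p F_\p \subset H$, which gives $\bigcap_\p F_\p = \wh H$. If $\p \not\supset \f$, it also follows that $F_\p = H_\p$. Then \eqref{local} forces $s_\p = 1$, and $I(e_\p) = \p H_\p \cap H = \p$.

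\smallskip
2. The sets $\mathfrak P_{\p,i} = \{x \in \wh H \mid \vv_{\p,i}(x) > 0\}$, for $i \in [1,s_\p]$, are prime ideals of $\wh H$ meeting $H$ in $\p$. They are pairwise incomparable. This is clear for different $\p$, and for fixed $\p$ the proof of 1. gives an element $tq_{\p,i} \in \wh H$ which lies in $\mathfrak P_{\p,j}$ only for $j = i$. It remains to see that every nonempty prime ideal $\mathfrak Q$ of $\wh H$ contains one of them. Otherwise, fix $x \in \mathfrak Q$, choose an element outside $\mathfrak Q$ in each of the finitely many $\mathfrak P_{\p,i}$ containing $x$, and let $y \notin \mathfrak Q$ be the product. By 1., a high power of $y$ lies in $x\wh H \subset \mathfrak Q$, a contradiction.

\smallskip
3. For $a \in \mathsf q(D)$ put $J(a) = \bigcap_\p a_\p F_\p \supset I(a)$, so that $J(a)F_\p = I(a)F_\p = a_\p F_\p$. The first paragraph of the proof of Proposition \ref{ideals}, with $F_\p$ in place of $H_\p$, shows that $J$ is a homomorphism for the $v$-product of $\wh H$ and that $I(a)_{v(\wh H)} = J(a)$. Thus $\overline\vartheta([a]) = [J(a)]$. A nonempty $v$-ideal of $\wh H$ is an intersection of sets $x\wh H = J(\partial x)$. Taking maxima of the valuations, we see that it has the form $J(a)$, and so $\overline\vartheta$ is onto. Finally, $J(a) = x\wh H$ if and only if $a_\p \in xF_\p^\times$ for all $\p$. Hence the kernel of $\overline\vartheta$ is generated by the classes of the elements of the groups $F_\p^\times/H_\p^\times \subset \mathsf q(D)$. For $s_\p = 1$, these elements are precisely the quotients of two atoms of $D_\p$.
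\end{proof}

\section{Seminormal weakly Krull monoids} \label{5}

The following is \cite[Theorem 5.8]{GKR}, with a stronger conclusion in 2.(b). The original conclusion there is that $\N_{\ge 4} \subset \UU_k(H) \subset \N_{\ge 2}$ for $k \ge 4$, and that $\UU_2(H)$ and $\UU_3(H)$ both meet $\{\ell, \ell+1\}$ for every $\ell \ge 2$.

\begin{theorem}[\bf Arithmetic structure] \label{main}
Let the monoid $H$ be seminormal, $v$-noetherian, and weakly Krull, with conductor $\emptyset \ne \f \subsetneq H$. Assume that, for every $\p \in \X(H)$, the localization $H_\p$ is finitely primary, say of rank $s_\p$. Let $\pi$ and $\overline\vartheta$ be the maps of Proposition \ref{closure}, and put $D = \mathcal I_v^*(H)$ and $G = \mathcal C_v(H)$.
\begin{enumerate}
\item
\begin{enumerate}
\item If $\pi$ is bijective, then $\cat(D) = 2$.

\item If $\pi$ is not bijective, then $\UU_k(D) = \N_{\ge 2}$ for all $k \ge 2$, $\Delta(D) = \{1\}$, and $\cat(D) = \cat_{\adj}(D) = 3$. Moreover, $\cat_{\monn}(D) = 3$ if $s_\p > 1$ holds for exactly one $\p$, and $\cat_{\monn}(D) = 5$ if it holds for more than one.
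\end{enumerate}

\smallskip
\item Assume in addition that $G$ is finite and that $\mathcal P = \{\p \in \X(H) \mid \p \not\supset \f\}$ meets every class.
\begin{enumerate}
\item Let $\pi$ be bijective.
\begin{enumerate}
\item For every $k \ge 2$, the set $\UU_k(H)$ is a finite interval.

\item If $\overline\vartheta$ is an isomorphism, then $H$ admits a transfer homomorphism $\theta \colon H \to \mathcal B(G)$ with $\cat(H,\theta) \le 2$. Consequently $\mathcal L(H) = \mathcal L(\mathcal B(G))$, and for $|G| \ge 3$ we have $\cat(H) = \cat(\mathcal B(G))$ and $\cat_{\monn}(H) = \cat_{\monn}(\mathcal B(G))$.
\end{enumerate}

\item If $\pi$ is not bijective, then $\UU_k(H) = \N_{\ge 2}$ for all $k \ge 2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
We use Section \ref{4} and replace $H$ by $H_{\red}$ in the arithmetical assertions. Thus $D = \coprod D_\p$, the elements of $\mathcal P$ are prime elements of $D$, and $H$ is given by \eqref{kernel}. It is atomic, because the sum of all valuations is positive on $D \setminus \{1\}$. The map $\pi$ is bijective if and only if all $s_\p$ equal $1$. Divisibility refers to $D$.

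\medskip
1. Theorem \ref{coproduct} gives everything except $\cat(D) \ge 2$ in (a). As the conductor is proper, Proposition \ref{closure}.1 yields a $\p$ with $F_\p \ne H_\p$. Since $s_\p = 1$, \eqref{local} shows that $F_\p^\times/H_\p^\times$ contains an element $\ve \ne 1$. Then $e_\p \cdot e_\p$ and $(\ve e_\p)(\ve^{-1}e_\p)$ are distinct factorizations of one element, and \eqref{dist} applies.

\medskip
2.(a)(i) Give weight $1$ to the elements of $\mathcal P$ and weight $2$ to all other atoms of $D$. Every factorization of $a$ in $D$ contains exactly $\vv_{\p,1}(a_\p)$ atoms of $D_\p$, so the weight extends to a homomorphism $\|\cdot\| \colon D \to \N_0$. An element of weight at least $2$ has a divisor of weight exactly $2$. Moreover:
\begin{enumerate}
\item[$(*)$] If an element $d$ of weight $2$ divides a product of at least two elements of $D$, then it divides the product of two of them.
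\end{enumerate}
This is clear if $d$ is a product of two primes. If $d$ is an atom of $D_\p$, then it divides the product of any two factors with nontrivial $\p$-component (Lemma \ref{normal}.1), and if there is only one such factor, then it divides that one.

\begin{enumerate}
\item[{\bf A.}] If $\ell \in \UU_k(H)$ and $\ell > k \ge 2$, then $\ell - 1 \in \UU_k(H)$.
\end{enumerate}

\noindent{\it Proof of} {\bf A}. Assume that $\ell-1 \notin \UU_k(H)$. Among all relations
\[
a = u_1 \cdots u_k = v_1 \cdots v_m \quad \text{with} \quad m \ge \ell
\]
between atoms of $H$, choose one with $\|a\|$ minimal. Since $\|a\| \ge m > k$, some $u_i$, say $u_1$, has a divisor $d$ of weight $2$. By $(*)$ we may assume that $d \mid v_1v_2$. Pick $p \in \mathcal P$ with $[p] = [d]$. Then
\[
(pd^{-1}u_1) \, u_2 \cdots u_k = (pd^{-1}v_1v_2) \, v_3 \cdots v_m
\]
is an element of weight $\|a\|-1$, and both brackets are nonunits of $H$. The first is an atom. Indeed, if it equals $bc$ with $b, c \in H$ and, say, $p \mid b$, then $u_1 = (dp^{-1}b)c$ forces $c = 1$. Factoring the second bracket, we obtain a relation with $k$ atoms on the left and $m' \ge m-1 \ge \ell-1$ atoms on the right. By our assumption $m' \ne \ell-1$. Hence $m' \ge \ell$, contradicting minimality. \qed({\bf A})

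\smallskip
It remains to consider lengths below $k$ and finiteness. If $\ell \in \UU_k(H)$ and $\ell < j < k$, then $k+j-\ell \in \UU_j(H)$ by \eqref{shift}. Hence $k \in \UU_j(H)$ by {\bf A}, that is, $j \in \UU_k(H)$. So $\UU_k(H)$ is an interval. In a product of more than $|G|$ atoms of $D$, two nonempty initial subproducts have the same class, and their quotient is a proper nontrivial divisor lying in $H$. Thus atoms of $H$ have weight at most $2|G|$, and $\UU_k(H) \subset [2, 2k|G|]$.

\medskip
2.(a)(ii) By Proposition \ref{closure}.3, the atoms of each $D_\p$ lie in a single class. Hence there is a homomorphism $\theta \colon D \to \mathcal F(G)$ sending every atom of $D$ to its class. It is onto, and $\theta^{-1}(1) = \{1\}$. Any decomposition of $\theta(a)$ lifts to $a$, by distributing the atoms of a factorization of $a$ in $D$. The terms of $\theta(a)$ have sum $[a]$, so $H = \theta^{-1}(\mathcal B(G))$. Therefore $\theta$ restricts to a transfer homomorphism $H \to \mathcal B(G)$.

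Let $u_1 \cdots u_k$ and $v_1 \cdots v_k$ be factorizations of an element of $H$ in the same fibre, numbered so that $\theta(u_i) = \theta(v_i)$. Factoring in $D$, we find a partition $[1,N] = E_1 \cup \ldots \cup E_k$ and atoms $x_j, y_j$ of $D$ with
\[
u_i = \prod_{j \in E_i} x_j \,, \qquad v_i = \prod_{j \in E_i} y_j \,, \qquad [x_j] = [y_j] \,.
\]
A \emph{move} replaces two entries of $(x_1, \ldots, x_N)$ by atoms of $D$, keeping their product and the class at each position. It preserves every $\theta(u_i)$, so the $u_i$ remain atoms of $H$, and it changes at most two of them. To prove $\cat(H,\theta) \le 2$ we have to reach $(y_1, \ldots, y_N)$ by moves. It suffices to achieve $x_1 = y_1$, since we can then cancel this entry and repeat.

Let $y_1 \in D_\p$. Some $x_j$ lies in $D_\p$, and $[x_j] = [y_1] = [x_1]$. So after a swap, if necessary, $x_1 \in D_\p$. If $x_1 \ne y_1$, then $y_1 \nmid x_1$, and hence a further entry $x_j$ lies in $D_\p$. Replacing $(x_1, x_j)$ by the pair $(y_1, y_1^{-1}x_1x_j)$ of atoms of $D_\p$ is the required move.

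The remaining assertions follow from Lemma \ref{transfer} once we know that $\cat(\mathcal B(G)) \ge 2$ for $|G| \ge 3$. In that case there are nonzero $g_1, g_2, g_3 \in G$ with sum zero, and
\begin{equation} \label{twothree}
(g_1g_2g_3) \cdot \bigl((-g_1)(-g_2)(-g_3)\bigr) = \prod_{i=1}^3 \bigl(g_i(-g_i)\bigr)
\end{equation}
equates a product of two atoms of $\mathcal B(G)$ with a product of three.

\medskip
2.(b) Fix $\p$ with $s_\p \ge 2$, so that $\p \notin \mathcal P$, and put $e = e_\p$ and $n = |G|$. Choose a prime $p_g \in \mathcal P$ in each nonzero class $g$, and let $p_0 = 1$. For an atom $x$ of $D_\p$ put $x^* = xp_{-[x]}$. This is an atom of $H$, since its only divisors are $1$, $x$, $p_{-[x]}$, and $x^*$.

Let $w$ be an atom of $H$ dividing $e^n \in H$. Then $w \in D_\p$, and we write $w = \alpha\beta$ with $\alpha = w'$ and $\beta = w''$ as in \eqref{split}. For all $j \ge 0$, both $e\alpha^j$ and $e\beta^j$ are atoms of $D_\p$. Let $t \ge 0$. From $n[\beta] = 0$ and $[\alpha] = -[\beta]$ we get $[e\beta^{nt}] = [e]$ and $[e\alpha^t] = [e\beta^{(n-1)t}]$. Hence the same primes occur on both sides of
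\begin{equation} \label{identity}
(e\beta^{nt})^* \, (e\alpha^t)^* = e^* \, (e\beta^{(n-1)t})^* \, w^t \,,
\end{equation}
and the $\p$-components agree because $w = \alpha\beta$. Thus \eqref{identity} holds, and $t+2 \in \UU_2(H)$ for every $t \ge 0$. By \eqref{shift}, it follows that $\ell \in \UU_k(H)$ for all $k, \ell \ge 2$.
\end{proof}

\section{On half-factoriality} \label{6}

An atomic monoid is \emph{half-factorial} if all its sets of lengths are singletons. By a theorem of Carlitz \cite{Ca60}, a ring of algebraic integers has this property exactly when its class number is at most two. The seminormal analogue is \cite[Theorem 6.2.1]{GKR}, and arbitrary orders in number fields were settled by Rago \cite{Ra23}. We conclude by deducing the seminormal criterion from Theorem \ref{main}. The last relation in the proof is the one used in \cite{GKR}.

\begin{corollary}[\bf Characterization of half-factoriality]
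Under the hypotheses of Theorem \ref{main}.2, the following are equivalent.
\begin{enumerate}
\item[(a)] $\cat(H) \le 2$.
\item[(b)] $H$ is half-factorial.
\item[(c)] Both $\pi$ and $\overline\vartheta$ are bijective, and $|G| \le 2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) $\Rightarrow$ (b) is immediate from \eqref{dist}.

(c) $\Rightarrow$ (a) For $|G| \le 2$ the monoid $\mathcal B(G)$ is free, so Theorem \ref{main}.2.(a)(ii) and Lemma \ref{transfer} apply.

(b) $\Rightarrow$ (c) The map $\pi$ is bijective by Theorem \ref{main}.2.(b). If $|G| \ge 3$, then replacing each class in \eqref{twothree} by a fixed prime of that class contradicts (b). Assume that $\overline\vartheta$ is not bijective. By Proposition \ref{closure}.3 we then have $G = \{0,g\}$ with $g \ne 0$, and some $D_\p$ contains atoms $x$ and $\ve x$ of classes $0$ and $g$. Choose $p \in \mathcal P$ of class $g$. Then $p \notin D_\p$, and
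\[
(p\,\ve x)(p\,\ve^{-1}x) = (p^2) \cdot x \cdot x
\]
equates a product of two atoms of $H_{\red}$ with a product of three, a contradiction.
\end{proof}

\end{document}
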